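\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ex}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\def\bbK{\mathbb{K}}
\def\bbR{\mathbb{R}}
\def\id{\mathrm{id}}
\def\dd{\mathrm{d}}
\def\op{\mathrm{op}}
\def\ext{\mathrm{ext}}
\def\Loc{\mathsf{Loc}}
\def\Str{\mathsf{Str}}
\def\Alg{\mathsf{Alg}}
\def\fA{\mathfrak{A}}
\def\Rep{\mathcal{S}}
\def\Ran{\mathrm{Ran}_{\pi}}
\def\hoRan{\mathrm{hoRan}_{\pi}}
\def\hoU{\mathrm{hoU}_{\pi}}
\def\sk{\vspace{2mm}}

\title{Kan extensions of quantum field theories via orbits and joins}
\author{Claude}
\date{Autonomous unpublished manuscript}

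\begin{document}
\maketitle

\begin{abstract}
\noindent Benini and Schenkel studied which axioms of locally covariant quantum field theory survive right Kan extension along a category fibered in groupoids. We give a short proof of their theorem. An orbit decomposition and the Yoneda lemma put the extended theory in block form, from which causality, isotony and the time-slice axiom can be read off. This also sharpens their sufficient condition for the time-slice axiom to a necessary and sufficient one. Their two theorems on the homotopy Kan extension, including the explicit cochain homotopies, are deduced from the boundary formula for the join of simplices.
\end{abstract}

\tableofcontents

\section{Introduction and summary}\label{sec:intro}
In locally covariant quantum field theory \cite{BFV}, observables are organized into a functor from the category $\Loc$ of spacetimes to the category $\Alg$ of algebras. Many models need background data, such as a spin structure or a gauge field. Benini and Schenkel \cite{BS} describe these by a category fibered in groupoids $\pi:\Str\to\Loc$, and they turn a theory $\fA:\Str\to\Alg$ into a functor on $\Loc$ by right Kan extension. For a global gauge group the result is the fixed-point theory of \cite{Fewster}. Their main result \cite[Theorem 4.3]{BS} has three parts. The extension is always causal. It is isotonous exactly when $\pi$ is flabby. It satisfies the time-slice axiom when $\pi$ is Cauchy flabby, though not only then. They also prove causality and time-slice `up to homotopy' for the homotopy Kan extension \cite[Theorems 6.4 and 6.8]{BS}. This paper proves all three theorems under the original hypotheses, without using any result of \cite{BS}.
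\sk

The original proof of the main result first shows that the fibers of $\pi$ are initial in certain comma categories, and then transports the functorial structure to limits over the fibers by means of a cleavage. The two directions of the isotony statement are treated separately. For the time-slice axiom a preimage is constructed and shown to be independent of choices and gauge invariant. We replace these steps by one observation: a spacetime embedding into $\pi(T)$ is the same thing as a gauge orbit of $\Str$-morphisms into $T$. By the Yoneda lemma, the extension of $\fA$ then sends each embedding to a product of maps of the form
\begin{equation}
\fA(S)^{G_S}\longrightarrow\prod_{S'}\fA(S')^{G_{S'}}~,
\end{equation}
where $G_S$ is the automorphism group of the structure $S$, the index $S'$ runs over the isomorphism classes of extensions of $S$, and every component is injective. Such a map is injective precisely if it has at least one component. It is bijective precisely if it has a single component, which is onto. This gives the isotony statement and an exact criterion for the time-slice axiom. Causality is checked componentwise, as in \cite{BS}. The description of a limit over a groupoid as a product of fixed-point sets is folklore, and two special cases appear in \cite[Remarks 3.6 and 4.4]{BS}.
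\sk

The homotopical part of \cite{BS} rests on four cochain homotopies, whose verification in general degree is not written out there. Benini, Schenkel and Woike \cite[Section 5]{BSW} later obtained a homotopy-coherent form of causality by strictifying $\pi$ and using the Barratt--Eccles operad \cite{BF}. That is a stronger statement, which we do not reprove. For the theorems of \cite{BS} neither long computations nor operads are needed. After passing to homogeneous cochains, as is customary in group cohomology \cite{Brown}, all four homotopies become instances of one formula with a short proof. The formula itself is known. Homotopies built from the join and the Alexander--Whitney diagonal appear in the work of Medina-Mardones \cite{MM}, who obtains Steenrod's cup-$i$ products \cite{Steenrod} in this way, and in \cite{BMM,BM}. Our contribution to this part is to apply it, and we include its proof.
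\sk

Section \ref{sec:setup} fixes the definitions. The block form is derived in Section \ref{sec:Kan}, and the main theorem is proved in Section \ref{sec:properties}. Section \ref{sec:hoKan} describes the homotopy Kan extension and the join formula, and Section \ref{sec:hoproperties} proves the two homotopical theorems. The last two sections are not needed for the main theorem.

\section{Setup}\label{sec:setup}
The objects of $\Loc$ are the oriented and time-oriented globally hyperbolic Lorentzian manifolds of a fixed dimension $m$. Its morphisms are the open isometric embeddings with causally convex image that respect both orientations. A morphism is {\em Cauchy} if its image contains a Cauchy surface of its target. Two morphisms with a common target are {\em causally disjoint} if their images are. We write $\Alg$ for the category of associative unital algebras over a field $\bbK$. Its monomorphisms are the injective homomorphisms. As usual, a universe is chosen in which $\Loc$ and $\Str$ are small.
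\sk

Given a functor $\pi:\Str\to\Loc$, we call a $\Str$-morphism $g$ a {\em lift} of $\pi(g)$. Lifts of identities are called {\em vertical}. The fiber $\pi^{-1}(M)$ consists of the objects over $M$ and the vertical morphisms between them.

\begin{defi}
A $\Str$-morphism $c:S\to T$ is {\em cartesian} if, for every $g:\widetilde S\to T$ and every factorization $\pi(g)=\pi(c)\,h$, there is a unique lift $v:\widetilde S\to S$ of $h$ with $g=c\,v$. The functor $\pi$ is a {\em category fibered in groupoids} if all fibers are groupoids and every $f:M\to\pi(T)$ has a cartesian lift with target $T$.
\end{defi}

From now on $\pi$ is a category fibered in groupoids. We use this only through the following standard property.

\begin{lem}\label{lem:lifts}
Every $f:M\to\pi(T)$ has a lift with target $T$. Any two such lifts $g,\widetilde g$ satisfy $\widetilde g=g\,u$ for a unique vertical isomorphism $u$.
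\end{lem}
\begin{proof}
Take a cartesian lift $c$. Then $g=c\,v$ and $\widetilde g=c\,\widetilde v$ for unique vertical $v$ and $\widetilde v$, and $u=v^{-1}\widetilde v$ is the only solution.
\end{proof}

\begin{defi}\label{def:QFT}
A {\em quantum field theory} on $\pi$ is a functor $\fA:\Str\to\Alg$, with $1\neq0$ in every $\fA(S)$, that has the following properties.
\begin{itemize}
\item {\em Isotony:} All $\fA(g)$ are injective.
\item {\em Causality:} If $g_1$ and $g_2$ have a common target and lift causally disjoint morphisms, then the images of $\fA(g_1)$ and $\fA(g_2)$ commute.
\item {\em Time-slice:} If $g$ lifts a Cauchy morphism, then $\fA(g)$ is bijective.
\end{itemize}
For a functor on $\Loc$, these three axioms are understood with respect to $\id_{\Loc}$.
\end{defi}

\section{Kan extension}\label{sec:Kan}
Let $\fA:\Str\to\Alg$ be any functor. We start from the standard limit formula for its right Kan extension \cite[Theorem X.3.1]{MacLane}. It says that $\Ran\fA(M)$ is the algebra, under pointwise operations, of natural transformations of set-valued functors
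\begin{equation}\label{eqn:Ran}
a:\Loc(M,\pi(-))\Longrightarrow\fA~,\qquad \big(h:M\to\pi(T)\big)\longmapsto a(T,h)\in\fA(T)~,
\end{equation}
and that $f:M\to M'$ acts by $(\Ran\fA(f)\,a)(T,h')=a(T,h'f)$. Any other model of the Kan extension, such as the functor $\mathrm{U}_\pi\fA$ of \cite{BS}, is naturally isomorphic to this one and so satisfies the same axioms.
\sk

Choose a set $\Rep_M$ of representatives for the isomorphism classes of each fiber $\pi^{-1}(M)$, and let $G_S$ be the group of vertical automorphisms of $S$. By Lemma \ref{lem:lifts}, each $h:M\to\pi(T)$ has a lift $S\to T$ for exactly one $S\in\Rep_M$, and these lifts form a single $G_S$-orbit. In other words, $\pi$ induces a bijection
\begin{equation}\label{eqn:orbits}
\coprod_{S\in\Rep_M}\Str(S,T)/G_S\;\cong\;\Loc(M,\pi(T))~,
\end{equation}
natural in $T$. In particular, for $f:M\to M'$ and $S'\in\Rep_{M'}$ we may choose a lift $g_{S'}:p_f(S')\to S'$ of $f$ whose source is a representative. The map $p_f:\Rep_{M'}\to\Rep_M$ does not depend on this choice.

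\begin{propo}\label{prop:block}
The assignment $a\mapsto(a_S)$, where $a_S:=a(S,\id_M)$, is an algebra isomorphism
\begin{equation}
\Ran\fA(M)\cong\prod_{S\in\Rep_M}\fA(S)^{G_S}~.
\end{equation}
It identifies $\Ran\fA(f)$ with the product, over $S\in\Rep_M$, of the maps
\begin{equation}\label{eqn:block}
\Phi_S:\fA(S)^{G_S}\longrightarrow\prod_{S'\in p_f^{-1}(S)}\fA(S')^{G_{S'}}~,\qquad v\longmapsto\big(\fA(g_{S'})\,v\big)_{S'}~.
\end{equation}
\end{propo}
\begin{proof}
By the Yoneda lemma, the natural transformations $\Str(S,-)\Rightarrow\fA$ are the maps $g\mapsto\fA(g)v$ with $v\in\fA(S)$. Such a map is constant on $G_S$-orbits if and only if $v$ is $G_S$-invariant. Inserting \eqref{eqn:orbits} into \eqref{eqn:Ran} gives the first claim, with $a(T,\pi(g))=\fA(g)a_S$ for $g:S\to T$. The second claim is the special case $(\Ran\fA(f)\,a)_{S'}=a(S',f)=\fA(g_{S'})\,a_{p_f(S')}$.
\end{proof}

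\section{Properties}\label{sec:properties}
The conditions introduced in \cite{BS} concern lifts with a prescribed source, whereas Lemma \ref{lem:lifts} concerns lifts with a prescribed target.

\begin{defi}\label{def:flabby}
\begin{itemize}
\item[a)] $\pi$ is {\em flabby} if every $f:\pi(S)\to M'$ has a lift with source $S$.
\item[b)] $\pi$ is {\em Cauchy flabby} if every Cauchy morphism $f:\pi(S)\to M'$ has a lift with source $S$, and any two such lifts $g,\widetilde g$ satisfy $\widetilde g=u'g$ for some vertical $u'$.
\end{itemize}
\end{defi}

Parts (i), (ii) and (iv) of the next theorem make up \cite[Theorem 4.3]{BS}. Part (iii) is the exact criterion. The necessity of its first condition was observed in \cite[Remark 4.4]{BS}.

\begin{theo}\label{theo:main}
Let $\fA$ be a quantum field theory on a category fibered in groupoids $\pi:\Str\to\Loc$.
\begin{itemize}
\item[(i)] $\Ran\fA$ satisfies causality.
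\item[(ii)] $\Ran\fA$ satisfies isotony if and only if $\pi$ is flabby.
\item[(iii)] $\Ran\fA$ satisfies the time-slice axiom if and only if, for every Cauchy morphism $f$, the map $p_f$ is bijective and each $\fA(g_{S'})$ maps $\fA(S)^{G_S}$ onto $\fA(S')^{G_{S'}}$, where $S=p_f(S')$.
\item[(iv)] If $\pi$ is Cauchy flabby, then $\Ran\fA$ satisfies the time-slice axiom. The converse fails, by Example \ref{ex:converse}.
\end{itemize}
\end{theo}
\begin{proof}
(i) By \eqref{eqn:block}, the $S'$-component of $\Ran\fA(f)\,a$ lies in the image of $\fA(g)$ for a lift $g$ of $f$. For two causally disjoint morphisms these images commute.
\sk

(ii) The domain of $\Phi_S$ contains $1\neq0$, and all components of $\Phi_S$ are injective. Hence $\Phi_S$ is injective if and only if $p_f^{-1}(S)\neq\emptyset$, and $\Ran\fA(f)$ is injective if and only if $p_f$ is surjective. Since lifts may be composed with vertical isomorphisms at either end, surjectivity of all $p_f$ is flabbiness.
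\sk

(iii) If $\Phi_S$ has two or more components, then $(1,0,\dots)$ is not in its image, again because the components are injective. So $\Phi_S$ is bijective if and only if it has exactly one component and this component is onto.
\sk

(iv) Let $f$ be Cauchy. Each $S\in\Rep_M$ is the source of a lift of $f$, and all such lifts have vertically isomorphic targets. Thus $p_f$ is bijective. Put $g=g_{S'}:S\to S'$. By the time-slice axiom for $\fA$, any $w\in\fA(S')^{G_{S'}}$ equals $\fA(g)v$ for a unique $v\in\fA(S)$. For $u\in G_S$, Cauchy flabbiness gives $u'\in G_{S'}$ with $gu=u'g$. Then $\fA(g)\fA(u)v=\fA(u')w=w$, so $\fA(u)v=v$, and (iii) applies.
\end{proof}

\begin{ex}\label{ex:converse}
Let $\Str$ have the same objects as $\Loc$. Its morphisms are the pairs $(f,s)$ with $f:M\to M'$ and $s\in C^\infty(M,\bbR)$, composed by $(f',s')(f,s)=(f'f,\,s'\circ f+s)$. Every morphism is cartesian for the projection $\pi(f,s)=f$, and each fiber is a group. The constant functor $\fA=\bbK$ is a quantum field theory. By Proposition \ref{prop:block} its Kan extension is again the constant functor $\bbK$, which satisfies the time-slice axiom.

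Now let $f$ be the inclusion of the slab $|t|<1$ into Minkowski spacetime, and let $s=(1-t)^{-1}$. An equation $(f,s)=(\id,s')(f,0)$ would extend $s$ smoothly across $t=1$. Hence $\pi$ is not Cauchy flabby. This is a variant of the examples in \cite[Section 4]{BS}.
\end{ex}

\section{Homotopy Kan extension}\label{sec:hoKan}
For a set $X$, let $N(X)$ be the chain complex spanned in degree $n$ by the tuples $(x_0,\dots,x_n)$ in $X$, modulo those with two equal neighbors. Its differential $\partial$ is the alternating sum of the deletions of one entry, and it vanishes in degree $0$. Tensor products of complexes carry the usual Koszul signs, and $\tau(\sigma\otimes\sigma')=(-1)^{|\sigma||\sigma'|}\sigma'\otimes\sigma$. The augmentation $\varepsilon:N(X)\to\bbK$ equals $1$ on tuples of degree $0$ and vanishes on all others. The Alexander--Whitney diagonal
\begin{equation}
\Delta(x_0,\dots,x_n)=\sum_{i=0}^n(x_0,\dots,x_i)\otimes(x_i,\dots,x_n)
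\end{equation}
satisfies $(\varepsilon\otimes\id)\Delta=\id=(\id\otimes\varepsilon)\Delta$. It is a chain map, because the terms of $\partial\Delta$ that delete the shared entry cancel in pairs and the others add up to $\Delta\partial$.
\sk

Let $\fA:\Str\to\Alg$ be a functor, and let $X_S$ be the set of vertical morphisms with target $S$. An {\em $n$-cochain} over $M$ is a family of linear maps $a:N_n(X_S)\to\fA(S)$, one for each $S$ over $M$, such that
\begin{equation}\label{eqn:equivariance}
a(kx_0,\dots,kx_n)=\fA(k)\,a(x_0,\dots,x_n)
\end{equation}
for all vertical $k$ with source $S$. We extend $a$ by zero to the other degrees and put $\langle a\otimes a',\sigma\otimes\sigma'\rangle:=a(\sigma)\,a'(\sigma')$. The cochains form a differential graded algebra $\hoU\fA(M)$ with
\begin{equation}\label{eqn:dga}
(\dd a)(\sigma)=a(\partial\sigma)~,\qquad(aa')(\sigma)=\langle a\otimes a',\Delta\sigma\rangle~.
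\end{equation}
Note that $\langle\dd(a\otimes a'),z\rangle=\langle a\otimes a',\partial z\rangle$ for all $z\in N(X_S)\otimes N(X_S)$.
\sk

This is the algebra of \cite{BS} in homogeneous coordinates. Indeed, the mutually inverse substitutions
\begin{equation}\label{eqn:dictionary}
\begin{aligned}
\hat a(g_1,\dots,g_n)&=a(\id,\,g_1,\,g_1g_2,\,\dots,\,g_1\cdots g_n)~,\\
a(x_0,\dots,x_n)&=\fA(x_0)\,\hat a(x_0^{-1}x_1,\dots,x_{n-1}^{-1}x_n)
\end{aligned}
\end{equation}
identify our cochains with the normalized cochains on the nerve of $\pi^{-1}(M)$. They turn \eqref{eqn:dga} into the formulas used there:
\begin{equation}\label{eqn:inhomogeneous}
\begin{aligned}
\widehat{\dd a}(g_1,\dots,g_{n+1})&=\fA(g_1)\,\hat a(g_2,\dots,g_{n+1})+\sum_{i=1}^n(-1)^i\,\hat a(\dots,g_ig_{i+1},\dots)\\
&\qquad+(-1)^{n+1}\,\hat a(g_1,\dots,g_n)~,\\
\widehat{aa'}(g_1,\dots,g_{n+n'})&=\hat a(g_1,\dots,g_n)\cdot\fA(g_1\cdots g_n)\,\hat a'(g_{n+1},\dots,g_{n+n'})~.
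\end{aligned}
\end{equation}

A functor $F:\pi^{-1}(M')\to\pi^{-1}(M)$ and a natural transformation $\theta:\fA\circ F\Rightarrow\fA$ induce a morphism of differential graded algebras
\begin{equation}\label{eqn:transport}
(F,\theta)^*:\hoU\fA(M)\to\hoU\fA(M')~,\qquad\big((F,\theta)^*a\big)(x_0,\dots,x_n)=\theta\big(a(Fx_0,\dots,Fx_n)\big)~.
\end{equation}
These morphisms compose by the rule $(F',\theta')^*(F,\theta)^*=(FF',\,\theta'\circ\theta F')^*$.
\sk

For each $f:M\to M'$ and each $S'$ over $M'$, choose a lift $f_*:f^*S'\to S'$, taking identities as the lifts of identities. By Lemma \ref{lem:lifts}, the equation $f_*\,f^*(x)=x\,f_*$ defines a functor $f^*:\pi^{-1}(M')\to\pi^{-1}(M)$. The action of $f$ in the model of \cite{BS} is
\begin{equation}\label{eqn:hoUf}
\hoU\fA(f):=(f^*,\fA(f_*))^*~.
\end{equation}

Every homotopy below comes from the next lemma, which is taken from the circle of ideas in \cite{MM,BMM,BM}. We write $\sigma*\sigma'$ for the concatenation, or join, of two tuples, and we set $\sigma*(\sigma'\otimes w):=(\sigma*\sigma')\otimes w$.

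\begin{lem}\label{lem:join}
Let $W$ be a chain complex and $\varphi:N(X)\to N(X)\otimes W$ a chain map. Put $\bar\varphi:=(\varepsilon\otimes\id)\varphi$ and
\begin{equation}
H_\varphi(x_0,\dots,x_n):=\sum_{i=0}^n(-1)^i\,(x_0,\dots,x_i)*\varphi(x_i,\dots,x_n)~.
\end{equation}
Then $\partial H_\varphi+H_\varphi\partial=\varphi-(\id\otimes\bar\varphi)\Delta$. If $W=\bbK$ and $\varepsilon\varphi=\varepsilon$, the right-hand side is $\varphi-\id$.
\end{lem}
\begin{proof}
Deleting an entry of $\sigma*\sigma'$ deletes an entry of one of the two tuples. Hence, with $p=|\sigma|$,
\[
\partial(\sigma*\sigma')=\partial\sigma*\sigma'+\varepsilon(\sigma)\,\sigma'-(-1)^p\big(\sigma*\partial\sigma'+\varepsilon(\sigma')\,\sigma\big)~.
\]
For $J(\sigma\otimes\sigma'):=(-1)^p\,\sigma*\sigma'$ this reads $\partial J+J\partial=\varepsilon\otimes\id-\id\otimes\varepsilon$. Now $H_\varphi=(J\otimes\id)(\id\otimes\varphi)\Delta$, and $(\id\otimes\varphi)\Delta$ is a chain map. Therefore
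\[
\partial H_\varphi+H_\varphi\partial=(\varepsilon\otimes\varphi)\Delta-(\id\otimes\bar\varphi)\Delta=\varphi-(\id\otimes\bar\varphi)\Delta~.\qedhere
\]
\end{proof}

Suppose that such a $\varphi$ is given for every $X_S$, compatibly with the maps $x\mapsto kx$. Then $H_\varphi$ is compatible with these maps too, so precomposition with it preserves \eqref{eqn:equivariance}.

\begin{cor}\label{cor:inner}
Let $F$ be an endofunctor of $\pi^{-1}(M)$ and $u:F\Rightarrow\id$ a natural transformation. For vertical $x$, write $xu$ for the composite of $x$ with the component of $u$ at its source. Then $(F,\fA(u))^*-\id=\dd\,\phi_u+\phi_u\,\dd$, where
\begin{equation}\label{eqn:prism}
(\phi_ua)(x_0,\dots,x_n)=\sum_{i=0}^n(-1)^i\,a(x_0,\dots,x_i,\,x_iu,\dots,x_nu)~.
\end{equation}
\end{cor}
\begin{proof}
By \eqref{eqn:equivariance} and the naturality relation $u\,F(x)=xu$, we have $(F,\fA(u))^*a=a\circ\varphi$, where $\varphi(x_0,\dots,x_n)=(x_0u,\dots,x_nu)$. Apply Lemma \ref{lem:join} with $W=\bbK$.
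\end{proof}

\begin{rem}\label{rem:hoRan}
The theorems of Section \ref{sec:hoproperties} concern the explicit model $\hoU\fA$. For completeness we check that it computes the homotopy Kan extension. The standard model $\hoRan\fA(M)$ of the latter is given by \eqref{eqn:inhomogeneous} on the nerve of the comma category $M\downarrow\pi$ of pairs $(T,h:M\to\pi(T))$. It is strictly functorial in $M$. Let $\kappa$ be restriction to $\pi^{-1}(M)$. Let $\zeta$ be pullback along the functor $(T,h)\mapsto h^*T$, followed by $\fA(h_*)$. Then $\kappa\zeta=\id$ and $\hoU\fA(f)=\kappa\,\hoRan\fA(f)\,\zeta$.

A string $(T_0,h_0)\leftarrow\dots\leftarrow(T_n,h_n)$ and its pullback form a commutative ladder, indexed by the poset $X=\{0,\dots,n\}\times\{0,1\}$. Apply Lemma \ref{lem:join}, for the chain map induced by $(i,e)\mapsto(i,1)$, to the tuple $((0,0),\dots,(n,0))$. Every tuple that occurs is increasing, so it is a string in the ladder. Evaluate a cochain on these strings and push the values forward to $\fA(T_0)$. This gives $\zeta\kappa-\id=\dd\,\eta+\eta\,\dd$, where $\eta$ is evaluation on $H_\varphi$, the homotopy $\eta_M$ of \cite{BS}. Thus $\kappa$ is a homotopy equivalence, and $\hoU\fA$ preserves composition up to homotopy.
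\end{rem}

\section{Homotopical properties}\label{sec:hoproperties}
Throughout this section $\fA$ is a quantum field theory on $\pi$. We write $\mu$ for the product of $\hoU\fA(M)$ and $\mu^\op=\mu\tau$, so that the graded commutator is $\mu-\mu^\op$.

\begin{theo}[{cf.\ \cite[Theorem 6.4]{BS}}]\label{theo:hocausality}
$\hoU\fA$ satisfies causality up to homotopy. More precisely, let $f_1:M_1\to M$ and $f_2:M_2\to M$ be causally disjoint, and put $L=\hoU\fA(f_1)\otimes\hoU\fA(f_2)$. Then
\begin{equation}\label{eqn:hocausality}
(\mu-\mu^\op)\,L=\dd\,(\lambda L)+(\lambda L)\,\dd~,\qquad\text{where}\quad\lambda(a\otimes a')(\sigma):=-\langle a\otimes a',H_{\tau\Delta}\,\sigma\rangle~.
\end{equation}
\end{theo}
\begin{proof}
Let $a$ and $a'$ lie in the images of $\hoU\fA(f_1)$ and $\hoU\fA(f_2)$. By \eqref{eqn:hoUf}, their values in $\fA(S)$ lie in the images of $\fA(f_{1*})$ and $\fA(f_{2*})$, so these values commute. Hence
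\begin{equation}\label{eqn:muop}
\mu^\op(a\otimes a')(\sigma)=\langle a\otimes a',\tau\Delta\,\sigma\rangle~.
\end{equation}
Lemma \ref{lem:join} for $W=N(X_S)$ and $\varphi=\tau\Delta$, where $\bar\varphi=\id$, gives $\partial H_{\tau\Delta}+H_{\tau\Delta}\partial=\tau\Delta-\Delta$. Pairing this with $a\otimes a'$ proves \eqref{eqn:hocausality}.
\end{proof}

\begin{rem}\label{rem:reversal}
Up to sign, $\lambda$ is Steenrod's cup-$1$ product. A different homotopy is displayed in \cite[Theorem 6.4]{BS}, and it too follows from Lemma \ref{lem:join}. Put $e_n=(-1)^{n(n+1)/2}$ and $r(x_0,\dots,x_n)=e_n\,(x_n,\dots,x_0)$. The identities $e_n=(-1)^ne_{n-1}$ and $e_{p+q}=(-1)^{pq}e_pe_q$ show that $r$ is a chain map and that $\Delta r=(r\otimes r)\tau\Delta$. Define
\[
\rho a:=a\circ r~,\qquad(\beta a)(x_0,\dots,x_n):=a\big(H_r(x_0,\dots,x_n)\big)=\sum_{i=0}^{n-1}(-1)^ie_{n-i}\,a(x_0,\dots,x_i,x_n,\dots,x_i)~.
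\]
Under \eqref{eqn:dictionary} these are the maps $\rho_M$ and $\beta_M$ of \cite{BS}. Lemma \ref{lem:join} gives $\dd\beta+\beta\dd=\rho-\id$. The argument for \eqref{eqn:muop} also applies to $\rho a$ and $\rho a'$, so $\rho\mu L=\mu^\op(\rho\otimes\rho)L$. Therefore the homotopy of \cite{BS},
\[
\lambda_{f_1,f_2}=\big(\mu^\op(\rho\otimes\beta+\beta\otimes\id)-\beta\mu\big)L~,
\]
satisfies $\dd\lambda_{f_1,f_2}+\lambda_{f_1,f_2}\dd=\big(\mu^\op(\rho\otimes\rho-\id)-(\rho-\id)\mu\big)L=(\mu-\mu^\op)L$.
\end{rem}

The homotopical time-slice theorem assumes the exact mirror image of Lemma \ref{lem:lifts}.

\begin{defi}
$\pi$ is {\em strongly Cauchy flabby} if it is Cauchy flabby and the morphism $u'$ in Definition \ref{def:flabby} b) is unique.
\end{defi}

Assume this, and let $f:M\to M'$ be Cauchy. For each $S$ over $M$ choose a lift $f_\sharp:S\to\ext_fS$ of $f$. The equation $\ext_f(x)\,f_\sharp=f_\sharp\,x$ then defines a functor $\ext_f:\pi^{-1}(M)\to\pi^{-1}(M')$. Since $\fA(f_\sharp)$ is invertible, \eqref{eqn:transport} yields a morphism of differential graded algebras
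\begin{equation}
\ext_f^*:=\big(\ext_f,\fA(f_\sharp)^{-1}\big)^*:\hoU\fA(M')\longrightarrow\hoU\fA(M)~.
\end{equation}

\begin{theo}[{cf.\ \cite[Theorem 6.8]{BS}}]\label{theo:hotimeslice}
If $\pi$ is strongly Cauchy flabby, then $\hoU\fA$ satisfies the time-slice axiom up to homotopy. More precisely, for every Cauchy morphism $f$, both composites of $\hoU\fA(f)$ and $\ext_f^*$ are homotopic to the identity, by homotopies of the form \eqref{eqn:prism}.
\end{theo}
\begin{proof}
Lemma \ref{lem:lifts} and strong Cauchy flabbiness provide unique vertical morphisms
\[
u:f^*\ext_fS\to S\quad\text{with}\quad f_\sharp\,u=f_*~,\qquad\quad u':\ext_ff^*S'\to S'\quad\text{with}\quad u'f_\sharp=f_*~.
\]
For vertical $x$ over $M$ and $x'$ over $M'$ we have
\begin{align*}
f_\sharp\,x\,u&=\ext_f(x)\,f_*=f_\sharp\,u\,f^*\ext_f(x)~,\\
x'\,u'f_\sharp&=f_*\,f^*(x')=u'\,\ext_ff^*(x')\,f_\sharp~.
\end{align*}
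The same two uniqueness properties allow us to cancel $f_\sharp$, so $u$ and $u'$ are natural. The composition rule for \eqref{eqn:transport} now gives
\[
\ext_f^*\circ\hoU\fA(f)=(f^*\ext_f,\fA(u))^*~,\qquad\hoU\fA(f)\circ\ext_f^*=(\ext_ff^*,\fA(u'))^*~,
\]
and Corollary \ref{cor:inner} provides the homotopies $\phi_u$ and $\phi_{u'}$.
\end{proof}

\begin{rem}
Under \eqref{eqn:dictionary}, $\phi_u$ and $\phi_{u'}$ become the homotopies $\phi_f$ and $\bar\phi_f$ of \cite{BS}. The sum defining $\bar\phi_f$ is printed there as starting at $i=1$. It should start at $i=0$, as in \eqref{eqn:prism}.
\end{rem}

\end{document}
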